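# The Lapidoth–Shamai–Wigger pre-log theorem from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth, Shamai and Wigger characterized the $K$-user cognitive interference networks whose pre-log $\eta$ is $K$ or $K-1$. Their characterization is in terms of the number $p^*$ of users that linear interference cancellation can serve. We give a short, self-contained proof. Its converse is a single Gaussian integral and uses no genie, auxiliary channel, entropy or Fano inequality. For every channel matrix with $p^*<K$ it gives $\eta\le Kp^*/(p^*+1)$, even when the error probability need only stay bounded away from 1. An explicit example shows that the resulting gap below $K-1$ is optimal.

## 1. Setting and statement

We use the model of [1]. Logarithms are natural and $|\cdot|$ is the Euclidean norm.

There are $K$ independent messages, with $M_i$ uniform on a set of size $N_i$. Transmitter $k$ knows the messages indexed by a set $S_k\ni k$. We write $T_j=\{k:j\in S_k\}$ for the set of transmitters that know $M_j$. The channel is a real $K\times K$ matrix $H=(h_{ik})$ with rows $h_i$. In [1], $H$ has full rank, but we do not need this.

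In a code of length $n$, transmitter $k$ sends $x_k(M)\in\mathbb R^n$. This vector depends only on $(M_j)_{j\in S_k}$ and satisfies $\mathbb E|x_k(M)|^2\le nP$. Receiver $i$ observes
$$
Y_i=s_i(M)+Z_i,\qquad s_i=\sum_k h_{ik}x_k,
$$
and outputs a guess $g_i(Y_i)$ of $M_i$. The $Z_i$ are standard Gaussian vectors in $\mathbb R^n$, independent of each other and of the messages. By Cauchy–Schwarz,
$$
\mathbb E|Y_i|^2\le nQ,\qquad\text{where } Q=1+KP\max_i|h_i|^2. \tag{1}
$$

Rates $(R_1,\dots,R_K)$ are *achievable* if there are codes with $N_i=\lfloor e^{nR_i}\rfloor$ whose error probabilities tend to 0 as $n\to\infty$. Let $C_\Sigma(P)$ be the supremum of the achievable sums $\sum_iR_i$. The *pre-log* is
$$
\eta=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log(1+P)} .
$$

In the *linear partial-cancellation scheme* of [1], message $j$ is encoded as a codeword $u_j$, and transmitter $k$ sends $\sum_j d_{j,k}u_j$. Here $d_j=(d_{j,k})_k\in\mathbb R^K$ is supported on $T_j$. Receiver $i$ then observes $\sum_j(h_i\cdot d_j)u_j+Z_i$. The number $p^*$ is the largest number of receivers that can simultaneously observe just a nonzero multiple of their own codeword plus noise.

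Call a set $A$ of users *zero-forceable* if for each $j\in A$ there is a vector $d_j$ supported on $T_j$ with
$$
h_j\cdot d_j\ne0,\qquad h_i\cdot d_j=0\quad\text{for all } i\in A\setminus\{j\}. \tag{2}
$$
We may put $d_j=0$ for unserved users, and we may rescale the $d_j$ to meet the power constraint. So $p^*$ is exactly the largest size of a zero-forceable set.

**Theorem 1** (Lapidoth–Shamai–Wigger [1, Theorem 1]).

1. If $p^*=K$, then $\eta=K$.
2. If $p^*=K-1$, then $\eta=K-1$.
3. If $p^*\le K-2$, then $\eta<K-1$.

We prove the following stronger form.

**Theorem 2.** For every real $H$ and all sets $S_k$, we have $p^*\le\eta\le K$. If $p^*<K$, then
$$
\eta\le\frac{Kp^*}{p^*+1}. \tag{3}
$$

Theorem 1 follows at once. Part 1 is immediate. The right side of (3) equals $K-1$ when $p^*=K-1$, and it is at most $K-1-\frac1{K-1}$ when $p^*\le K-2$.

## 2. Previous work and what is new

The lower bound $\eta\ge p^*$ is easy, and the content of Theorem 1 is the converse. The closest earlier arguments are these.

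* **The original argument** [1, Section II-E]. It merges receivers and makes the network degraded by revealing outputs. A genie supplies messages and linear combinations of the noises. A lemma on degraded networks then reduces the problem to a network whose receivers share one output, and the capacity of that network is bounded. The paper gives an outline and defers the proofs to a longer version. It also defers an improved upper bound on which some of its results rely.
* **The Dynamic-MAC Lemma** of Lapidoth, Levy, Shamai and Wigger [2]. This develops the same method. A genie-aided group of receivers decodes messages and reconstructs other outputs in turn. One then bounds the pre-log of the resulting multiple-access channel.
* **The entropy argument** of Annapureddy, El Gamal and Veeravalli [3, Theorem 1]. This is the simplest complete converse of this kind that I know. It is stated for generic channel coefficients. It applies Fano's inequality to two groups of messages, reconstructs outputs up to noise by inverting a channel submatrix, and estimates a chain of conditional differential entropies.

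I have not found a complete published proof of Theorem 1 for all $H$, although the methods of [2] and [3] can be adapted to give one.

All three arguments have two stages. They first show that a few outputs, with side information, reveal or nearly reveal further messages. They then apply an information-theoretic converse to those outputs.

**The new proof replaces both stages by one integral.** We write down the success probability of the given decoders on the given channel, with a Gaussian weight, and integrate out one receiver's output. The only inequalities used are Cauchy–Schwarz and Jensen. Parts 2 and 3 of Theorem 1 become two cases of (3), and no outside coding theorem is needed.

The proof also gives three things not stated in [1]:

* the bound (3) for every channel matrix and every message assignment;
* the same conclusions for any fixed error probability below 1;
* the explicit gap $1/(K-1)$ in part 3, which Section 5 shows to be optimal.

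Several ingredients are known. The linear dependence in Step 1 below is the case $q=1$ of the hypothesis of [1, Theorem 3]. Summing over decoding regions is the classical starting point of sphere-packing and strong-converse arguments [6, 7]. Passing from bounds on subsets to a bound on the total by averaging is standard [3, 4].

## 3. The integral

The following lemma says that a set of users that is not zero-forceable loses a full unit of pre-log.

**Lemma.** Let $A$ be a set of $r+1$ users that is not zero-forceable. There is a constant $c>0$, depending only on $H$, the sets $S_k$ and $A$, with the following property. Suppose that, for some code, all receivers in $A$ decode correctly with joint probability $\theta>0$. Then $N=\prod_{i\in A}N_i$ satisfies
$$
\theta\, e^{-nr/(2\theta)}\le\frac{Q^{nr/2}}{N c^{\,n}}. \tag{4}
$$
Consequently, all achievable rates satisfy
$$
\sum_{i\in A}R_i\le \frac r2\log Q+\frac r2+\log\frac1c. \tag{5}
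$$

*Proof.* **Step 1: a linear dependence.** Choose $j\in A$ for which (2) has no solution, and put $B=A\setminus\{j\}$. Every vector supported on $T_j$ and orthogonal to all $h_i$, $i\in B$, is then orthogonal to $h_j$. So on the coordinates $T_j$, the row $h_j$ is a linear combination of the rows $h_i$, $i\in B$. After normalizing, we obtain real numbers $(a_i)_{i\in A}$ with
$$
\sum_{i\in A}a_i^2=1,\qquad c:=|a_j|>0,\qquad \sum_{i\in A}a_ih_{ik}=0\quad\text{for all }k\in T_j .
$$
The combination $\sum_{i\in A}a_is_i$ therefore involves only transmitters that do not know message $j$. That is,
$$
\sum_{i\in A}a_i s_i(m)\ \text{ does not depend on } m_j. \tag{6}
$$

**Step 2: a weighted success probability.** Let $\mathcal C$ be the event that all receivers in $A$ decode correctly. Put $Y_B=(Y_i)_{i\in B}\in\mathbb R^{nr}$ and
$$
I=\mathbb E\big[\mathbf 1_{\mathcal C}\,e^{-|Y_B|^2/(2Q)}\big].
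$$
We show that $I$ lies between the two sides of (4). By (1), $\mathbb E\big[|Y_B|^2\,\big|\,\mathcal C\big]\le nrQ/\theta$. Jensen's inequality, applied conditionally on $\mathcal C$, gives
$$
I\ge\theta e^{-nr/(2\theta)}.
$$

**Step 3: integrate out $y_j$.** It suffices to bound $I$ from above conditionally on each value of the messages outside $A$. Fix such a value, omit it from the notation, and call the conditional expectation $I'$.

Given an output $y=(y_i)_{i\in A}$, decoding is correct for exactly one of the $N$ equally likely message tuples, namely $g(y)=(g_i(y_i))_{i\in A}$. Hence
$$
I'=\frac{1}{N(2\pi)^{n(r+1)/2}}\int e^{-|y_B|^2/(2Q)}\exp\Big(-\frac12\sum_{i\in A}\big|y_i-s_i(g(y))\big|^2\Big)\,dy .
$$
By Cauchy–Schwarz,
$$
\sum_{i\in A}\big|y_i-s_i(g(y))\big|^2\ \ge\ \Big|\sum_{i\in A}a_i\big(y_i-s_i(g(y))\big)\Big|^2=|a_jy_j-b|^2,
$$
where
$$
b=\sum_{i\in A}a_is_i(g(y))-\sum_{i\in B}a_iy_i .
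$$
The variable $y_j$ affects only the $j$-th entry of $g(y)$. So by (6), **$b$ does not depend on $y_j$.**

We can therefore integrate first over $y_j$ and then over $y_B$, using
$$
\int_{\mathbb R^n}e^{-|a_jy_j-b|^2/2}\,dy_j=\frac{(2\pi)^{n/2}}{c^{\,n}},\qquad
\int_{\mathbb R^{nr}}e^{-|y_B|^2/(2Q)}\,dy_B=(2\pi Q)^{nr/2}.
$$
(If $r=0$, the second integral is absent.) This gives $I'\le Q^{nr/2}/(Nc^n)$ and proves (4).

For achievable rates, $\theta\to1$. Taking logarithms in (4), dividing by $n$ and letting $n\to\infty$ gives (5). ∎

## 4. Proof of Theorem 2

Below, $O(1)$ denotes a quantity bounded as $P\to\infty$ by a constant depending only on the network. There are finitely many sets $A$, so the right side of (5) is at most $\frac r2\log P+O(1)$, uniformly in $A$.

**The bound (3).** Suppose $p^*<K$. Given achievable rates, let $A$ consist of $p^*+1$ users with the largest rates. This set is too large to be zero-forceable, so (5) gives
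$$
\frac1K\sum_{i=1}^KR_i\ \le\ \frac1{p^*+1}\sum_{i\in A}R_i\ \le\ \frac{p^*}{p^*+1}\cdot\frac12\log P+O(1).
$$
This proves (3).

**The bound $\eta\le K$.** This is standard, and it also follows from the lemma. Add a dummy user of rate 0 whose row and column in $H$ are zero. The set of all $K+1$ users is not zero-forceable, so (5) applies with $r=K$.

**The bound $\eta\ge p^*$.** As in [1], take a zero-forceable set $A$ of size $p^*$ and vectors $d_j$ satisfying (2). Scale them so that $\sum_{j\in A}|d_{j,k}|\le1$ for every $k$. Send $x_k=\sum_{j\in A}d_{j,k}u_j$, using codewords with $|u_j|^2\le nP$. The power constraint holds by the triangle inequality.

After dividing by $h_j\cdot d_j$, receiver $j\in A$ observes $u_j$ plus white Gaussian noise of a fixed variance $\sigma^2$. Such a scalar channel supports rate $\frac12\log P-O(1)$ [6], so $\eta\ge p^*$.

For completeness, here is a proof of that scalar fact. In the ball of radius $\sqrt{nP}$, choose a maximal set of points with pairwise distances greater than $4\sigma\sqrt n$. The balls of radius $4\sigma\sqrt n$ around these points cover the large ball. Comparing volumes, there are at least $(\sqrt P/(4\sigma))^n$ points. Nearest-point decoding is correct whenever the noise has norm at most $2\sigma\sqrt n$, and this has probability tending to 1. ∎

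This completes the proofs of Theorems 1 and 2.

**Remark 1 (non-vanishing error).** Fix $\varepsilon<1$, and require only that the probability that some receiver errs has limit superior at most $\varepsilon$. Then $\liminf\theta\ge1-\varepsilon$. So (4) gives (5) with the additive term $r/2$ replaced by $r/(2(1-\varepsilon))$. Theorems 1 and 2 therefore hold unchanged. A direct use of Fano's inequality would instead multiply the pre-log bound by $1/(1-\varepsilon)$.

**Remark 2.** The three hypotheses in Theorem 1 are exhaustive and the three conclusions are mutually exclusive. So each implication is an equivalence, which gives [1, Corollary 1].

## 5. The gap is optimal

This section is not needed for Theorem 1. It shows that the short proof gives the best possible constant in part 3.

The value $K(K-2)/(K-1)=K-1-\frac1{K-1}$ has appeared before in particular models. It is the upper bound of [3, Theorem 2] for generic channels in which each message is known to $K-2$ consecutive transmitters. Its achievability in a model with cooperating receivers is reported in [5]. The example below uses interference alignment (see [8]) over several channel uses, as in [1, Section II-D].

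**Proposition.** For every $K\ge3$ there is a network with a full-rank channel matrix for which $p^*\le K-2$ and $\eta=K-1-\frac1{K-1}$.

*Proof.* Take indices modulo $K$. Let transmitter $k$ know every message except $M_{k-1}$, and let
$$
H=\frac{1}{K-1}J-I_K,
$$
where $J$ is the all-ones matrix. Then $\sum_{i\ne k}h_i$ is the $k$-th standard basis vector. In particular, $H$ has full rank.

*Upper bound.* Let $A$ consist of all users except $k$. A vector $d$ supported on $T_{k-1}$ has $k$-th coordinate zero, so $\sum_{i\in A}h_i\cdot d=0$. This sum cannot have exactly one nonzero term, so (2) fails for $j=k-1$. Thus no set of $K-1$ users is zero-forceable. Subsets of zero-forceable sets are zero-forceable, so $p^*\le K-2$. By (3), $\eta\le K(K-2)/(K-1)$.

*Lower bound.* Choose $v_1,\dots,v_K\in\mathbb R^{K-1}$ such that any $K-1$ of them form a basis. The standard basis vectors together with their sum will do.

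In each block of $K-1$ channel uses, user $j$ has $K-2$ real symbols $u_{j,i}$, indexed by $i\notin\{j,j+1\}$. Set $u_{j,j}=u_{j,j+1}=0$. During the block, transmitter $k$ sends
$$
x_k=\Big(\sum_j u_{j,k}\Big)v_k-\sum_i u_{k,i}v_i .
$$
This does not require $M_{k-1}$, because $u_{k-1,k}=0$. Since $\sum_kx_k=0$, receiver $k$ observes
$$
-x_k+Z_k=\sum_{i\notin\{k,k+1\}}u_{k,i}v_i-\Big(\sum_ju_{j,k}\Big)v_k+Z_k .
$$
It takes coordinates in the basis $\{v_i:i\ne k+1\}$. This gives each of its own $K-2$ symbols plus Gaussian noise of fixed variance, independently from block to block.

We thus have $K(K-2)$ interference-free scalar channels per $K-1$ channel uses. Split each message into $K-2$ parts and code each scalar channel separately, as in Section 4. A sufficiently small fixed fraction of $P$ on each channel meets the power constraint. Hence $\eta\ge K(K-2)/(K-1)$. ∎

So for every $K\ge3$, no network has pre-log strictly between $K-1-\frac1{K-1}$ and $K-1$, and the lower endpoint is attained.

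## References

[1] A. Lapidoth, S. Shamai (Shitz) and M. A. Wigger, "On cognitive interference networks," *Proc. IEEE Information Theory Workshop*, 2007. arXiv:0707.1008.

[2] A. Lapidoth, N. Levy, S. Shamai (Shitz) and M. Wigger, "Cognitive Wyner networks with clustered decoding," *IEEE Trans. Inform. Theory* 60 (2014). arXiv:1203.3659.

[3] V. S. Annapureddy, A. El Gamal and V. V. Veeravalli, "Degrees of freedom of interference channels with CoMP transmission and reception," *IEEE Trans. Inform. Theory* 58 (2012). arXiv:1109.5396.

[4] A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," *Proc. IEEE International Symposium on Information Theory*, 2005.

[5] A. A. Naguib, K. Elsayed and M. Nafie, "Achievable degrees of freedom of the K-user interference channel with partial cooperation," IEEE conference paper, 2011.

[6] C. E. Shannon, "Communication in the presence of noise," *Proc. IRE* 37 (1949).

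[7] S. Arimoto, "On the converse to the coding theorem for discrete memoryless channels," *IEEE Trans. Inform. Theory* 19 (1973).

[8] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inform. Theory* 54 (2008). arXiv:0707.0323.
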